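\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Leq}{\stackrel{\mathcal L}{=}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\dT}{\partial T}
\newcommand{\dks}{d_{\mathrm{KS}}}
\newcommand{\QS}{\texttt{Quicksort}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Quicksort Asymptotics, Uniformly in the Metric}\\[4ex]
{\sl ABSTRACT}
\end{center}

Let $Y_n$ be the number of comparisons made by \QS{} on $n$ keys, centered at
its mean and divided by $n$, and let $Y$ be its limit in distribution. Fill and
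Janson proved that the minimal $L^p$-distance $d_p(Y_n,Y)$ is $O(n^{-1/2})$ for
each fixed $p$.

We find the order of this distance for all $n\ge2$ and all $p\ge1$
simultaneously. Up to absolute constant factors it equals
$\min\{(p\ln n+L^2)/n,\,L\}$, where $L=p/\ln(p+2)$. There are thus two
transitions, at $p\approx\ln n\,(\ln\ln n)^2$ and at $p\approx n\ln n$. For $p$
above an absolute constant, the same expression gives the largest difference
between the $u$-quantiles of $Y_n$ and $Y$ over $e^{-p}\le u\le1-e^{-p}$.

\medskip
{\small\noindent\emph{AMS subject classifications.} Primary 68W40; secondary
68P10, 60F05, 60F10.

\noindent\emph{} }

\section{Introduction and summary}

This paper determines, up to absolute constant factors, the minimal
$L^p$-distance between the normalized cost of \QS{} and its limit, for all
input lengths and all exponents at once. We first recall the setting and the
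earlier work, and then summarize the results.

\QS{} picks one of $n$ distinct keys at random, compares it with all the
others, and treats the smaller and the larger keys recursively. The total
number $X_n$ of comparisons has mean $\mu_n=2(n+1)H_n-4n$, where
$H_n=\sum_{j\le n}1/j$. R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} proved
that $Y_n:=(X_n-\mu_n)/n$ converges in law. The limit $Y$ has mean $0$ and
variance $\sigma^2=7-\frac23\pi^2$, and satisfies
\begin{equation}\label{fix}
Y\Leq UY+(1-U)Y^*+g(U),\qquad g(u):=1+2u\ln u+2(1-u)\ln(1-u).
\end{equation}
Here $U$ is uniform on $(0,1)$, $Y^*$ is a copy of $Y$, and the three variables
are independent.

For $1\le p<\infty$, let $d_p(X,X')$ be the minimum of $\|X-X'\|_p$ over all
couplings. Write $Q_X(u):=\inf\{x:P(X\le x)\ge u\}$. The quantile coupling
$(Q_X(U),Q_{X'}(U))$ attains the minimum for every $p$. The Kolmogorov--Smirnov
distance is denoted by $\dks$.

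Fill and Janson~\cite{FJ} proved that $d_p(Y_n,Y)\le c_pn^{-1/2}$, with $c_2=2$
and with $c_p$ unspecified for $p>2$, and that
$\dks(Y_n,Y)\le n^{-1/2+o(1)}$. Their lower bounds have order $(\ln n)/n$ for
$p\ge2$, and order $1/n$ for $p<2$ and for $\dks$. Neininger and
R\"uschendorf~\cite{NR} then obtained the exact order $(\ln n)/n$ in the
Zolotarev metric $\zeta_3$, which involves only smooth test functions. Bindjeme
and Fill~\cite{BF} showed that the natural coupling has $L^2$-error asymptotic
to $(2n^{-1}\ln n)^{1/2}$, so it cannot improve on~\cite{FJ}. Bollob\'as, Fill
and Riordan~\cite{BFR} proved a local limit theorem, with error
$O(n^{-1/18}\ln n)$ on the scale of the density.

Put
\[
L(p):=\frac{p}{\ln(p+2)},\qquad
B_n(p):=\min\Bigl\{\frac{p\ln n+L(p)^2}{n},\ L(p)\Bigr\}.
\]
Our main result, proved in Sections~\ref{S:upper} and~\ref{S:lower}, is that
there are absolute constants $c,C>0$ such that
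\begin{equation}\label{main}
c\,B_n(p)\le d_p(Y_n,Y)\le C\,B_n(p)\qquad\text{for all $n\ge2$ and all $p\ge1$.}
\end{equation}
Thus, for large $n$, the order of $d_p(Y_n,Y)$ is
\[
\begin{cases}
(p\ln n)/n, & 1\le p\le\ln n\,(\ln\ln n)^2,\\
p^2/(n\ln^2p), & \ln n\,(\ln\ln n)^2\le p\le n\ln n,\\
p/\ln p, & n\ln n\le p.
\end{cases}
\]
For fixed $p$ the rate is $(\ln n)/n$. The factor $p$ in the first range comes
from the left tail of $Y$, and the other two ranges come from the right tail.
It also follows that the best constant $c_p$ in the bound of Fill and Janson
has order $L(p)^{3/2}$.

In Section~\ref{S:KS} we deduce that $\dks(Y_n,Y)$ has order $(\ln n)/n$, and
obtain a local limit theorem with the same error. These estimates are used in
Section~\ref{S:quant} to turn the upper bound in~\eqref{main} into a pointwise
one:
\[
|Q_{Y_n}(u)-Q_Y(u)|\le C\,B_n\Bigl(\ln\frac1{u(1-u)}\Bigr),\qquad 0<u<1,\ n\ge2.
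\]
This is an analogue, for a non-Gaussian limit, of the quantile inequalities of
Koml\'os, Major and Tusn\'ady~\cite{KMT}.

For the upper bound we stop the algorithm when all subarrays have length at
most a small multiple of $n/p$. The steps already taken are coupled with those
of the limit through common uniform variables, as in~\cite{Ros,FJ}
(Section~\ref{S:cut}). The remaining cost is a sum of independent terms. The
use of such a decomposition for smoothing is taken from~\cite{BFR}. We compare
the individual terms by a version of the third-order contraction of~\cite{NR}
(Section~\ref{S:mgf}), and the sums by Lindeberg's replacement method and
Cram\'er's tilting. The exceptional events are absorbed by an induction on $n$
that treats all $p$ together. We do not compute the constants.

\subsection{Preliminaries}

The letters $c$ and $C$ denote positive absolute constants that may change from
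one occurrence to the next, and $x\asymp y$ means $cy\le x\le Cy$. On
$[1,\infty)$ the function $L(y)/y$ decreases and $L(y)^2/y$ increases.

We say that an array of $m-1$ keys has \emph{size} $m$, so that sizes add up
when an array is split. Put $Z_m:=X_{m-1}-\mu_{m-1}$. Then $Z_1=0$, and for
$m\ge2$,
\begin{equation}\label{rec}
Z_m\Leq Z_I+Z^*_{m-I}+g_m(I),\qquad g_m(j):=m+2jH_j+2(m-j)H_{m-j}-2mH_m.
\end{equation}
Here $I$ is uniform on $\{1,\dots,m-1\}$, $Z_j^*\Leq Z_j$, and $I$, $(Z_j)$,
$(Z_j^*)$ are independent. Since $0\le H_j-\ln j-\gamma\le1/(2j)$, where
$\gamma$ is Euler's constant,
\begin{equation}\label{toll}
|g_m(j)-mg(j/m)|\le2.
\end{equation}
Also $g_m(j)\le m$ and $|g|\le1$. We write
\[
\psi(z):=\E e^{zY},\quad \psi_m(z):=\E e^{zZ_m/m},\quad \Lambda:=\ln\psi,\quad
\Lambda_m:=\ln\psi_m,\quad \eps_m:=\frac{\ln(m+1)}m.
\]
We use the following known facts.
\begin{itemize}
\item[(F1)] $\delta_m:=\sigma^2-\Var(Z_m/m)=2\eps_m+O(1/m)$; see~\cite[(1.2)]{FJ}.
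\item[(F2)] The variables $Z_m/m$ can be realized as a martingale converging in
$L^2$ to $Y$~\cite{Reg}, and $\psi$ is entire~\cite{Ros}. Hence
$\|Z_m/m\|_p\le\|Y\|_p$, and $1\le\psi_m(\gl)\le\psi(\gl)$ for real $\gl$. In
the complex plane the $\psi_m$ are locally uniformly bounded and converge to
$\psi$.
\item[(F3)] $Y$ has a smooth, everywhere positive density $f$, and $f(x)$,
$f'(x)$ and $xf(x)$ are bounded~\cite{FJs}.
\item[(F4)] For large $x$, both $P(Y\ge x)$ and $f(x)$ lie between
$\exp(-x\ln(x\ln x)-Cx)$ and $\exp(-x\ln x+Cx)$; see Theorem~1.1 of~\cite{J}
and Theorem~1.1 of~\cite{FH1}.
\item[(F5)] Let $\kappa:=2-1/\ln2$. Then
$\Lambda(-\gl)\le\kappa\gl\ln\gl+C\gl$ for $\gl\ge1$, and
$P(Y\le-x)\le\exp(-ce^{x/\kappa})$ for $x\ge0$
\cite[Lemma~5.1 and Theorem~1.1]{J}.
\item[(F6)] $\Lambda(\gl)\asymp e^\gl/\gl$ for $\gl\ge1$. The lower bound is
in~\cite{FJa} and the upper bound is in~\cite[Proposition~2.1]{FH2}. By
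convexity, also $\Lambda'(\gl)\asymp e^\gl/\gl$ for $\gl\ge1$.
\end{itemize}
From (F4) and (F5) we get
\begin{equation}\label{mom}
\|Y\|_p\asymp L(p)\quad(p\ge1),\qquad \E\exp\bigl(\tfrac12|Y|\ln(2+|Y|)\bigr)<\infty.
\end{equation}
We shall work with $a_m(p):=d_p(Z_m,mY)$. If $N=n+1$, then
\begin{equation}\label{norm}
|n\,d_p(Y_n,Y)-a_N(p)|\le\|Y\|_p\le CL(p).
\end{equation}

\begin{lemma}\label{L:tail}
Let $k\ge1$, and let $w>0$ satisfy $w(ay)\le a^2w(y)$ for $a,y\ge1$. If
$P(|X|>w(y))\le3e^{-y}$ for all $y\ge k$, then $\|X\|_k\le Cw(k)$.
\end{lemma}

\begin{proof}
Split according to the first integer $j\ge1$ with $|X|\le w(jk)$. This gives
$\|X\|_k\le w(k)+\sum_{j\ge1}(j+1)^2w(k)(3e^{-jk})^{1/k}$.
\end{proof}

\section{Cutting the recursion}\label{S:cut}

Attach independent uniform variables $U_v$ to the nodes $v$ of the infinite
binary tree, and denote the children of $v$ by $v0$ and $v1$. Iterating
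\eqref{fix} gives an $L^2$-convergent series for each node. Its sum
$Y_v\Leq Y$ depends only on the uniform variables at and below $v$, and
\[
Y_v=U_vY_{v0}+(1-U_v)Y_{v1}+g(U_v).
\]
We take $Y$ to be the value at the root. Give the root an integer size $N$. If
a node has size $N_v\ge2$, give its children the sizes
$N_{v0}:=\lceil(N_v-1)U_v\rceil$ and $N_{v1}:=N_v-N_{v0}$.

Let $k,r\ge1$ be real numbers with $kr=N$. Let $T$ be the set of nodes of size
greater than $r$. The \emph{cut} $\dT$ consists of the nodes outside $T$ whose
parent is in $T$, or of the root alone if $T$ is empty. Thus $|\dT|=|T|+1$ and
$\sum_{v\in\dT}N_v=N$. Let $\Fc$ be the $\sigma$-field generated by $T$ and
$(U_v)_{v\in T}$, and let $A:=\sum_{v\in T}g_{N_v}(N_{v0})$. By~\eqref{rec},
\begin{equation}\label{dec}
Z_N\Leq A+\sum_{v\in\dT}Z^{(v)},
\end{equation}
where, given $\Fc$, the $Z^{(v)}$ are independent and $Z^{(v)}\Leq Z_{N_v}$. We
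compare both $Z_N$ and $NY$ with
\[
V:=A+\sum_{v\in\dT}N_vY_v.
\]
Given $\Fc$, the $Y_v$ in this sum are independent copies of $Y$.

Call the cut \emph{regular} if $|\dT|\le20k$, and call $v\in\dT$ \emph{large}
if $N_v\ge r/40$. A regular cut has at least $k/2$ large nodes, since its other
nodes have total size at most $N/2$.

\begin{lemma}\label{L:cut}
For $y\ge k$ we have $P(|\dT|>20y)\le e^{-2y}$.
\end{lemma}

\begin{proof}
Split the nodes of $T$ one at a time, in breadth-first order. Call a split
balanced if each child gets at least a quarter of the size. Given the past,
this has probability at least $1/2$. The nodes of $T\cup\dT$ of size greater
than $r/4$ form a tree with fewer than $4k$ leaves, and each balanced split is
a branch point of this tree. So there are fewer than $4k$ balanced splits. If
$|\dT|>20y$, then at least $j:=\lceil16y\rceil$ splits are made, and at most
$j/4$ of the first $j$ are balanced. By Hoeffding's inequality this has
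probability at most $e^{-j/8}$.
\end{proof}

Consider a single split, with $m\ge2$ and $I=\lceil(m-1)U\rceil$, and write
$\bar U:=\min(U,1-U)$. Then
\begin{equation}\label{step}
|mU-I|\le1,\qquad \min(I,m-I)\ge\frac{m\bar U}2,\qquad
|mg(U)-g_m(I)|\le2+2\ln\frac2{\bar U}.
\end{equation}
The third inequality follows from the first two, from~\eqref{toll}, and from
$|g'(u)|\le-2\ln\min(u,1-u)$.

\begin{lemma}\label{L:top}
For $p\ge1$ we have $\|NY-V\|_p\le CL(\max(k,p))^2$.
\end{lemma}

\begin{proof}
Telescoping gives
\[
NY-V=\sum_{v\in T}\bigl[N_vg(U_v)-g_{N_v}(N_{v0})+(N_vU_v-N_{v0})(Y_{v0}-Y_{v1})\bigr].
\]
Hence, by~\eqref{step},
\begin{equation}\label{three}
|NY-V|\le C\sum_{v\in T}\ln\frac1{\bar U_v}+\sum_{v\in\dT}|Y_v|+\sum_{v\in T}|Y_v|.
\end{equation}
Fix $y\ge k$. The $U_v$ with $v\in T$, read in the order of splitting, form an
initial segment of an i.i.d.\ uniform sequence. By Lemma~\ref{L:cut},
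\eqref{mom} and Chernoff bounds, outside an event of probability at most
$3e^{-y}$ we have
\begin{equation}\label{good}
|\dT|\le20y,\qquad \sum_{v\in T}\ln\frac1{\bar U_v}\le Cy,\qquad
\sum_{v\in\dT}|Y_v|\ln(2+|Y_v|)\le Cy.
\end{equation}
By Lemma~\ref{L:tail} it suffices to show that~\eqref{good} implies
$|NY-V|\le CL(y)^2$. The first two sums in~\eqref{three} are $O(y)$, so only
the third needs an argument.

Let $h_v$ be the largest number of nodes on a downward path in $T$ that starts
at $v$. Since $|Y_v|\le1+\max(|Y_{v0}|,|Y_{v1}|)$,
\begin{equation}\label{hv}
|Y_v|\le h_v+\max\{|Y_{v'}|:v'\in\dT\text{ below }v\},\qquad v\in T.
\end{equation}
Put $s:=\sqrt{y+2}$, and call $v\in T$ skew if $\bar U_v<1/s$.
By~\eqref{good} there are at most $CL(y)$ skew nodes. At any other node, both
children have size at most $(1-\frac1{2s})N_v$. Sizes in $T$ differ by a factor
less than $k\le y$, so a downward path in $T$ has at most $1+2s\ln y$ nodes
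that are not skew. In particular $h_v\le CL(y)$ for all $v$.

Partition $T$ into paths by joining each node that has a child in $T$ to one
such child with maximal $h$. On a path with $j$ nodes, $h$ takes the values
$j,\dots,1$. If $j_1$ of these nodes are skew and $j_2$ are not, the sum of the
values is at most $2j_1^2+2j_2^2$. Summing over the paths, we obtain
\[
\sum_{v\in T}h_v\le CL(y)^2+2(1+2s\ln y)\cdot20y\le CL(y)^2.
\]
Finally, \eqref{good} gives
$\sum_{v'\in\dT}|Y_{v'}|\mathbf 1\{|Y_{v'}|>s\}\le CL(y)$, and each
$v'\in\dT$ has at most $CL(y)$ ancestors. So the maxima in~\eqref{hv} sum to at
most $20ys+CL(y)^2\le CL(y)^2$.
\end{proof}

\begin{lemma}\label{L:convex}
For real $t$ we have $\E e^{tV}\le\psi(Nt)$.
\end{lemma}

\begin{proof}
Use induction on the size of the root, with $r$ fixed. It suffices to show that
$g_m(I)+IY+(m-I)Y^*$ has moment generating function at most $\psi(mt)$. For
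this we couple $I$ and $U$ differently: given $U$, let $I-1$ be binomial
$(m-2,U)$. Then $I$ is uniform on $\{1,\dots,m-1\}$, and given $I$ the law of
$U$ is beta $(I,m-I)$. Therefore $\E(mU\mid I)=I$ and
$\E(mU\ln U\mid I)=I(H_I-H_m)$, and by symmetry $\E(mg(U)\mid I)=g_m(I)$. Now
apply Jensen's inequality to~\eqref{fix}, conditionally on $(I,Y,Y^*)$.
\end{proof}

\section{Bounds on moment generating functions}\label{S:mgf}

We need one estimate near the origin and one along the imaginary axis. The
first is an analytic form of the argument in~\cite{NR}.

\begin{lemma}\label{L:low}
There is $\theta_0>0$ such that, uniformly for $m\ge1$ and complex
$|z|\le\theta_0$, we have $|\psi_m(z)-1|\le\frac12$ and
\[
\Lambda_m(z)-\Lambda(z)=-\tfrac12\delta_mz^2+O(\eps_m|z|^3).
\]
\end{lemma}

\begin{proof}
For $m\ge2$ put $u:=I/m$ and
$\tilde\psi_m(z):=\E[e^{zg_m(I)/m}\psi(uz)\psi((1-u)z)]$. By~\eqref{fix}
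and~\eqref{step}, $\tilde\psi_m-\psi=O(1/m)$ on the unit disc. By~\eqref{rec}
and the symmetry $I\leftrightarrow m-I$,
\begin{equation}\label{diff}
\begin{gathered}
\psi_m(z)-\tilde\psi_m(z)=\E[(\psi_I-\psi)(uz)\,\Phi(z)],\\
\Phi(z):=e^{zg_m(I)/m}(\psi_{m-I}+\psi)((1-u)z).
\end{gathered}
\end{equation}
On the unit disc, $\psi_m(z)=1+O(|z|)$ and $\Phi(z)=2+O(|z|)$ uniformly. Choose
$\theta_0\le1$ so that $|\psi_m-1|\le\frac12$ and $|\Phi|\le\frac52$ for
$|z|\le\theta_0$.

The function $R_m(z):=\psi_m(z)-\psi(z)+\frac12\delta_mz^2$ is $O(z^3)$ at the
origin. By~\eqref{diff},
\begin{align*}
R_m(z)={}&\E[R_I(uz)\Phi(z)]-\tfrac12z^2\,\E[u^2\delta_I(\Phi(z)-2)]\\
&+\bigl\{\tilde\psi_m(z)-\psi(z)+\tfrac12(\delta_m-2\,\E[u^2\delta_I])z^2\bigr\}.
\end{align*}
The expression in braces is $O(z^3)$ at the origin, since all the other terms
are. So it equals $\tilde\psi_m-\psi$ minus its quadratic Taylor polynomial,
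and it is $O(1/m)$ by Cauchy's estimates. The second term on the right is
$O(\eps_m)$, by (F1) and $u\eps_I\le\eps_m$. Let
$\rho_m:=\max_{|z|\le\theta_0}|R_m(z)|$. Schwarz's lemma gives
$|R_I(uz)|\le u^3\rho_I$, and hence
\[
\rho_m\le\tfrac52\,\E[u^3\rho_I]+C\eps_m.
\]
Since $\E u^2\le\frac13$, the bounds $\rho_j\le K\eps_j$ for $j<m$ imply
$\rho_m\le(\frac56K+C)\eps_m$. By induction, $\rho_m=O(\eps_m)$. Consequently
$\Lambda_m(z)-\Lambda(z)+\frac12\delta_mz^2=O(\eps_m)$ for $|z|\le\theta_0$.
This function is also $O(z^3)$ at the origin, and Schwarz's lemma completes the
proof.
\end{proof}

\begin{lemma}\label{L:decay}
There is $\theta\in(0,\theta_0/4]$ such that, for $m\ge160$ and real $\gl,s$
with $|\gl|\le\theta$ and $|s|\le\pi m$,
\[
\Lambda_m''(\gl)\ge c,\qquad |\psi_m(\gl+is)|\le\psi_m(\gl)\,e^{-c\min(s^2,|s|)}.
\]
The same bounds hold for $\Lambda$ and $\psi$, with no restriction on $s$.
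\end{lemma}

\begin{proof}
For $j\ge4$, the variable $X_{j-1}$ takes both values $\binom{j-1}2$ and
$\binom{j-1}2-1$ with positive probability. Together with (F1), this gives
$\Lambda_j''(0)\ge c$. By Cauchy's estimates there is
$\theta_1\in(0,\theta_0/4]$ such that $\operatorname{Re}\Lambda_j''(z)\ge c$
for $|z|\le2\theta_1$. Taylor's formula then yields
\begin{equation}\label{small}
|\psi_j(\gl+is)|\le\psi_j(\gl)e^{-cs^2},\qquad j\ge4,\quad|\gl|,|s|\le\theta_1.
\end{equation}

By symmetry it remains to treat $\theta_1\le s\le\pi m$. Put $t:=s/m$, and use
the cut with $N=m$ and $r:=\max(\theta_1/t,160)$. Then $k=m/r\ge\max(1,cs)$.
There is a constant $\rho<1$ such that
\[
|\E e^{(\gl/m+it)Z_j}|\le\rho\,\E e^{\gl Z_j/m},\qquad r/40\le j\le r,\quad|\gl|\le\theta_1.
\]
Indeed, if $r=\theta_1/t$, this follows from~\eqref{small}. Otherwise
$4\le j\le160$ and $\theta_1/160\le t\le\pi$, and it follows by compactness
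because $Z_j$ takes two values that differ by $1$.

Let $G$ be the number of large nodes. Conditioning on $\Fc$ in~\eqref{dec}, we
get
\[
|\psi_m(\gl+is)|\le\E[e^{\gl Z_m/m}\rho^G]\le(\psi(2\gl)\,\E\rho^{2G})^{1/2}.
\]
By Lemma~\ref{L:cut},
$\E\rho^{2G}\le e^{-2k}+(1-e^{-2k})\rho^k\le e^{-c_1k}$ for some $c_1>0$ and
all $k\ge1$. Choose $\theta\le\theta_1$ with $\psi(\pm2\theta)\le e^{c_1/2}$.
For $|\gl|\le\theta$ we then have $|\psi_m(\gl+is)|\le e^{-c_1k/4}$, which
suffices since $\psi_m(\gl)\ge1$. For the last assertion, let $m\to\infty$.
\end{proof}

\section{Bounding $d_p(Y_n,Y)$}\label{S:upper}

This section contains the upper half of~\eqref{main}. Put
$w_N(y):=y\ln(N+1)+L(y)^2$.

\begin{theorem}\label{T:upper}
For all $N\ge1$ and $p\ge1$ we have $a_N(p)\le Cw_N(p)$. Consequently
$d_p(Y_n,Y)\le CB_n(p)$ for all $n\ge2$ and $p\ge1$.
\end{theorem}

The proof uses the following comparison of quantiles, which is proved at the
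end of the section.

\begin{lemma}\label{L:sum}
There are constants $k_0,r_0\ge2$ and $c_0\in(0,1]$ with the following
property. Let $k\ge k_0$ and $r\ge r_0$, and let $m_1,\dots,m_J\le r$ be
positive integers with sum $kr$, where $J\le20k$. Let $S$ be a sum of
independent variables distributed as $Z_{m_1},\dots,Z_{m_J}$, and let $S'$ be a
sum of independent variables distributed as $m_1Y,\dots,m_JY$. Put
$b:=\max_ja_{m_j}(2)$. Then
\[
|Q_S(u)-Q_{S'}(u)|\le Ck(\ln r+e^{-c_0k}b),\qquad e^{-c_0k}\le u\le1-e^{-c_0k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
We shall choose a large constant $K\ge k_0$, and then a constant $M$. We prove
by induction on $N$ that $a_N(p)\le Mw_N(p)$ for all $p\ge1$. Below, $C$ depends
on neither $K$ nor $M$, and $C_K$ depends only on $K$. Write $w=w_N$. We have
$w(ay)\le a^2w(y)$ for $a\ge1$. Also, $w$ is superadditive on $[1,\infty)$,
because $w(y)/y$ increases.

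Suppose first that $N<r_0Kp$; this includes $N=1$. Use the cut with $r=1$. Then
$A\Leq Z_N$, and $V-A$ is a sum of $N$ independent copies of $Y$. A Chernoff
bound gives $P(|V-A|>CN+y)\le2e^{-y}$, so $\|V-A\|_p\le C(N+p)$. With
Lemma~\ref{L:top} this yields $a_N(p)\le C_KL(p)^2$.

Now suppose that $N\ge r_0Kp$, and use the cut with $k=Kp$, so that
$r_0\le r<N$. Given $\Fc$, let $S$ and $S'$ be the sums of Lemma~\ref{L:sum}
formed with the sizes $(N_v)_{v\in\dT}$. Let $\Delta:=Q_S(U')-Q_{S'}(U')$,
where the quantiles are conditional on $\Fc$ and $U'$ is an independent uniform
variable. By~\eqref{dec} and Lemma~\ref{L:top},
\begin{equation}\label{u1}
a_N(p)\le d_p(Z_N,V)+\|V-NY\|_p\le\|\Delta\|_p+C_Kw(p).
\end{equation}
Let $\mathcal E$ be the event that the cut is regular and
$e^{-c_0k}\le U'\le1-e^{-c_0k}$. Then $P(\mathcal E^c)\le3e^{-c_0k}$. The
induction hypothesis gives $b\le CM\ln(N+1)$, so by Lemma~\ref{L:sum},
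\begin{equation}\label{u2}
|\Delta|\le(C_K+CKe^{-c_0K}M)\,w(p)\qquad\text{on }\mathcal E.
\end{equation}

On $\mathcal E^c$ we use a higher moment. Given $\Fc$, let $\Delta_v$
($v\in\dT$) be independent, with $\Delta_v$ distributed as $|Z_{N_v}-N_vY|$
under the quantile coupling. The conditional optimality of the coupling that
defines $\Delta$ gives $\|\Delta\|_{2p}\le\|\sum_v\Delta_v\|_{2p}$. By the
induction hypothesis with exponent $y$, and Markov's inequality,
\[
P(\Delta_v>eMw(y)\mid\Fc)\le e^{-y},\qquad y\ge1.
\]
We may therefore assume that $\Delta_v\le eMw(1+\eta_v)$, where the $\eta_v$
are independent standard exponential variables, independent of $\Fc$. By
superadditivity, $\sum_v\Delta_v\le eMw(\Sigma)$, where
$\Sigma:=\sum_{v\in\dT}(1+\eta_v)$. Lemma~\ref{L:cut} and a Chernoff bound give
$P(\Sigma>Cy)\le2e^{-y}$ for $y\ge k$. Since $2p\le k$, Lemma~\ref{L:tail}
shows that $\|\Delta\|_{2p}\le CMw(k)\le CMK^2w(p)$. Hence
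\begin{equation}\label{u3}
\|\Delta\mathbf 1_{\mathcal E^c}\|_p\le P(\mathcal E^c)^{1/(2p)}\|\Delta\|_{2p}
\le CK^2e^{-c_0K/2}Mw(p).
\end{equation}
Together, \eqref{u1}--\eqref{u3} give
\[
a_N(p)\le(C_K+CK^2e^{-c_0K/2}M)\,w(p).
\]
Choose $K$ so that the coefficient of $M$ is at most $\frac12$. Then choose $M$
at least twice as large as the constants $C_K$ of both cases. This closes the
induction.

The second assertion follows from~\eqref{norm} and from the bound
$d_p(Y_n,Y)\le3\|Y\|_p\le CL(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sum}]
Let $\xi$ be the sum of two independent uniform variables on
$(-\frac12,\frac12)$, independent of everything else. Adding $\xi$ moves
quantiles by at most $1$. We pass from $S+\xi$ to $S'+\xi$ by replacing one
summand at a time. Each step compares
\[
S_0=W+Z_m\qquad\text{with}\qquad S_1=W+mY,
\]
where $W$ is the sum of $\xi$ and the other summands. It suffices to show that
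such a step moves the $u$-quantile by at most $C(\ln r+e^{-c_0k}b)$. Let
$\Psi,\Psi_0,\Psi_1$ be the moment generating functions of $W,S_0,S_1$. Let
$F_0,F_1$ be the distribution functions of $S_0,S_1$; both have continuous
derivatives.

Write $t=\tau+is$ with $|\tau|\le\theta/r$, and let $\bar s$ be the distance
from $s$ to $2\pi\mathbb Z$. At least $k/2-1$ summands of $W$ have size at
least $r/40$, and we may assume $r/40\ge160$. Apply Lemma~\ref{L:decay} to
them, using periodicity for the discrete summands and $|s|\ge\bar s$ for the
continuous ones. This gives
\begin{equation}\label{dom}
\frac{|\Psi_0(t)|}{\Psi_0(\tau)}\le\frac{|\Psi(t)|}{\Psi(\tau)}\le
D(s):=\frac{|\E e^{t\xi}|}{\E e^{\tau\xi}}\,e^{-ck\min(r^2\bar s^2,\,r\bar s)}.
\end{equation}
The fraction in $D(s)$ is at most $1$. Since $\E e^{t\xi}=4t^{-2}\sinh^2(t/2)$,
it is also at most $C(r^{-2}+\bar s^2)/s^2$ for $|s|\ge\pi$. With
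$\beta:=r\sqrt k$, it follows that
\begin{equation}\label{ints}
\int_{|s|\le\theta/r}D\le\frac C\beta,\qquad
\int_{\theta/r\le|s|\le\pi}D\le\frac{Ce^{-ck}}\beta,\qquad
\int_{|s|\ge\pi}D\le\frac C{r^2\beta}.
\end{equation}

Let $\Gamma:=\ln\Psi_0$. Then $\Gamma'(0)=0$. By Lemmas~\ref{L:low}
and~\ref{L:decay} and Cauchy's estimates, $\Gamma''(\tau)\asymp\beta^2$ for
$|\tau|\le\theta/r$, and $|\Gamma'''(t)|\le Ckr^3$ for $|t|\le2\theta/r$. So
there is $c_2>0$ such that every real $z$ with $|z|\le c_2kr$ equals
$\Gamma'(\tau)$ for some $|\tau|\le\theta/r$. Fix such $z$ and $\tau$, and put
$\Omega:=\Psi(\tau)e^{-\tau z}$.

We first bound the density of $S_0$ from below near $z$. By Fourier inversion,
\[
\frac{e^{\tau y}F_0'(y)}{\Psi_0(\tau)}
=\frac1{2\pi}\int e^{-isy}\,\frac{\Psi_0(\tau+is)}{\Psi_0(\tau)}\,ds.
\]
Let $|y-z|\le r$, and substitute $s=x/\sqrt{\Gamma''(\tau)}$. For
$|s|\le\theta/r$ the integrand is
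$\exp\{-\frac12x^2+O((|x|+|x|^3)/\sqrt k)\}$. For $|s|\le\pi$ its modulus is at
most $e^{-c\min(x^2,|x|)}$, by~\eqref{dom}. The range $|s|\ge\pi$ is covered
by~\eqref{ints}. Hence the right side is
$(2\pi\Gamma''(\tau))^{-1/2}(1+o(1))$, uniformly as $\min(k,r)\to\infty$.
Moreover $\Psi_0(\tau)\ge\Psi(\tau)$ and $|\tau(y-z)|\le\theta$. So, if $k_0$
and $r_0$ are large,
\begin{equation}\label{dens}
F_0'(y)\ge c\,\Omega/\beta,\qquad|y-z|\le r.
\end{equation}

Next, $\int e^{ty}(F_0-F_1)(y)\,dy=(\Psi_1(t)-\Psi_0(t))/t$. A second inversion
gives
\[
|F_0(z)-F_1(z)|\le\frac\Omega{2\pi}\int D(s)\,\frac{|\psi_m(mt)-\psi(mt)|}{|t|}\,ds.
\]
For $|s|\le\theta/r$ the last fraction is at most $C\ln r$, by
Lemma~\ref{L:low}. For every $s$, under the quantile coupling, it is at most
\[
\E\bigl[|Z_m-mY|(e^{\tau Z_m}+e^{\tau mY})\bigr]\le Cb,
\]
by the Cauchy--Schwarz inequality. Since $b\le2\sigma r$, we conclude
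from~\eqref{ints} that
\begin{equation}\label{gap}
|F_0(z)-F_1(z)|\le C(\ln r+e^{-ck}b)\,\Omega/\beta.
\end{equation}
Let $h:=C'(\ln r+e^{-ck}b)$, with $C'$ a large constant. Enlarging $k_0$ and
$r_0$, we have $h\le r$. Then \eqref{dens} and~\eqref{gap} imply
\[
F_0(z-h)<F_1(z)<F_0(z+h),\qquad|z|\le c_2kr.
\]

Finally, $\Psi_1(\tau)\le\exp(C\tau^2kr^2)$ for $|\tau|\le\theta/r$. Thus
$P(|S_1|\ge c_2kr)\le2e^{-ck}<e^{-c_0k}$, if $c_0$ is small and $k_0$ is large.
For $u$ in the stated range we may therefore take $z=Q_{S_1}(u)$. Then
$F_1(z)=u$, and so $|Q_{S_0}(u)-z|\le h$.
\end{proof}

\section{Lower bounds for $d_p(Y_n,Y)$}\label{S:lower}

We now show that Theorem~\ref{T:upper} is sharp throughout its range.

\begin{theorem}\label{T:lower}
For all $n\ge2$ and $p\ge1$ we have $d_p(Y_n,Y)\ge cB_n(p)$.
\end{theorem}

Let $p>1$, $q:=p/(p-1)$, and $\gl\in\mathbb R$. Couple $Z_N$ and $Y$ optimally.
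The ratio $\psi_N(\gl)/\psi(\gl)$ is the mean of $e^{\gl(Z_N/N-Y)}$ under the
probability measure with density $e^{\gl Y}/\psi(\gl)$. The inequalities of
Jensen and H\"older therefore give
\begin{equation}\label{tilt}
\Lambda(\gl)-\Lambda_N(\gl)\le\frac{|\gl|}N\,a_N(p)\,\frac{\psi(q\gl)^{1/q}}{\psi(\gl)}.
\end{equation}
We apply this with $\gl=-p$ and with $\gl=\ln p$. For the first choice we need
to remove a term $\ln\ln x$ from the left-tail bounds of~\cite{J,FH1}. We use
the construction of~\cite{J}, but let the tolerance depend on the depth.

\begin{lemma}\label{L:f}
For $x\ge0$ we have $f(-x)\ge\exp(-Ce^{x/\kappa})$. Moreover, there is a
constant $C_1$ such that $\psi(-2\gl)\le e^{C_1\gl}\psi(-\gl)^2$ for $\gl\ge1$.
\end{lemma}

\begin{proof}
Let $j:=\lceil x/(\kappa\ln2)\rceil$. Expanding to depth $j$ gives
\[
Y=A_j+\sum_{|v|=j}\omega_vY_v,\qquad A_j:=\sum_{|v|<j}\omega_vg(U_v),
\]
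where the weights $\omega_v$ are positive and sum to $1$ at each depth.
Consider the event that $|U_v-\frac12|\le1/(4l)$ for all $v$ at depth $j-l$ and
all $1\le l\le j$. Its probability is
$\prod_{l=1}^j(2l)^{-2^{j-l}}\ge e^{-C2^j}$. On this event
$g(U_v)=-\kappa\ln2+O(l^{-2})$ at depth $j-l$, so $y:=-x-A_j=O(1)$.

Condition on $(U_v)_{|v|<j}$ in this event. By (F3), the law of each $Y_v$ with
$|v|=j$ dominates $c$ times the uniform law on $[y-1,y+1]$. A convex
combination of independent variables with this uniform law is symmetric and
unimodal about $y$, and lies in $[y-1,y+1]$. It is thus within $\eps\le1$ of
$y$ with probability at least $\eps$. Hence
$P(|Y+x|\le\eps)\ge e^{-C2^j}\eps$. Letting $\eps\to0$ proves the first claim,
since $2^j\le2e^{x/\kappa}$.

Now take $x=\kappa\ln\gl$ in
$\psi(-\gl)\ge\int_x^{x+1}e^{\gl y}f(-y)\,dy$. With (F5) we obtain
$\Lambda(-\gl)=\kappa\gl\ln\gl+O(\gl)$, which gives the second claim.
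\end{proof}

\begin{lemma}\label{L:left}
If $N$ is large and $1\le p\le N^{1/3}$, then $a_N(p)\ge cp\ln N$.
\end{lemma}

\begin{proof}
For a small fixed $s>0$, Lemma~\ref{L:low} and (F1) give
$c\eps_N\le|\psi_N(is)-\psi(is)|\le sa_N(1)/N$. This settles $p\le2$.

Let $p\ge2$, and use the cut with $k=Kp$, where $K$ is a large absolute
constant. Put $t:=-p/N=-1/(Kr)$. For large $N$ we have $r\ge\sqrt N$. At a
large node, $1/(40K)\le|tN_v|\le1/K$, so Lemma~\ref{L:low} gives
$\Lambda_{N_v}(tN_v)\le\Lambda(tN_v)-c(\ln N)/r$. At every node of the cut,
$\Lambda_{N_v}(tN_v)\le\Lambda(tN_v)$ by (F2). On a regular cut the total gain
is thus at least $\eta:=cp^2(\ln N)/N$, and $\eta\le1$ for large $N$.
By~\eqref{dec},
\[
\psi_N(-p)\le e^{-\eta}\,\E e^{tV}+(1-e^{-\eta})\,\E[e^{tV};\,|\dT|>20k].
\]
Lemma~\ref{L:convex} gives $\E e^{tV}\le\psi(-p)$. By the Cauchy--Schwarz
inequality and Lemmas~\ref{L:cut}, \ref{L:convex} and~\ref{L:f}, the last
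expectation is at most $\psi(-2p)^{1/2}e^{-Kp}\le\frac12\psi(-p)$. Hence
$\psi_N(-p)/\psi(-p)\le\frac12(1+e^{-\eta})\le e^{-\eta/4}$.

By H\"older's inequality and Lemma~\ref{L:f},
\[
\psi(-qp)^{1/q}\le\psi(-p)^{1-2/p}\psi(-2p)^{1/p}\le e^{C_1}\psi(-p).
\]
Now~\eqref{tilt} with $\gl=-p$ gives $\eta\le Cp\,a_N(p)/N$.
\end{proof}

\begin{lemma}\label{L:right}
There is a constant $p_0$ such that $a_N(p)\ge cL(p)^2$ for $p_0\le p\le N$.
\end{lemma}

\begin{proof}
Put $\gl:=\ln p$, $t:=\gl/N$, $h:=1/t$ and $\nu:=p/N\le1$. We may assume
$\gl\ge4$, so that $1\le h\le N/4$. Let $\rho_m:=\psi_m(mt)/\psi(mt)\le1$. We
claim that, for a small constant $\eta>0$ and $\beta:=\eta\nu^2$,
\begin{equation}\label{claim}
\rho_m\le e^{-\beta(m-N+h)},\qquad1\le m\le N.
\end{equation}
This is trivial for $m\le N-h$. Let $N-h<m\le N$, so that $\gl-1<tm\le\gl$, and
assume~\eqref{claim} for smaller sizes.

By~\eqref{fix}, the function
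\[
\varphi(y):=\frac{e^{tmg(y/m)}\,\psi(ty)\,\psi(t(m-y))}{m\,\psi(tm)},\qquad0\le y\le m,
\]
is a probability density. It is symmetric about $m/2$ and log-convex, so it is
convex and decreases on $[0,m/2]$. We have $\varphi(0)=e^{tm}/m\asymp\nu$. For
$0\le y\le h$ we have $1\le\psi(ty)\le C$ and, by (F6),
$\Lambda(tm)-\Lambda(tm-ty)\asymp\nu y$. Also $g\le1$, and
$tm(1-g(\frac1{2m}))=O(t\ln N)=O(1)$. Therefore, for some constant $c_3>0$,
\[
\varphi(\tfrac12)\ge c\nu,\qquad
\varphi(y)\le C\nu e^{-c_3\nu\min(y,h)}\quad(0\le y\le m/2).
\]
By convexity,
\begin{equation}\label{r1}
\sum_{j=1}^{m-1}\varphi(j)\le\int_{1/2}^{m-1/2}\varphi\le1-\varphi(\tfrac12)\le1-c\nu.
\end{equation}
Write $j':=\min(j,m-j,h)$. If $\eta\le c_3/2$, then
\begin{equation}\label{r2}
\sum_{j=1}^{m-1}\varphi(j)(e^{\beta j'}-1)
\le C\beta\nu\Bigl(\sum_{j\ge1}je^{-c_3\nu j/2}+Nhe^{-c_3\nu h/2}\Bigr)\le C\eta\nu.
\end{equation}
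In the last step both terms in parentheses are $O(\nu^{-2})$, because
$\nu N=p$ and $\nu h=p/\ln p$.

The induction hypothesis and $\rho_j\le1$ give
$\rho_j\rho_{m-j}\le e^{-\beta(m-N+h)}e^{\beta j'}$. So by \eqref{rec},
\eqref{toll}, \eqref{r1} and~\eqref{r2},
\[
\rho_m\le\frac{me^{2t}}{m-1}\sum_{j=1}^{m-1}\varphi(j)\rho_j\rho_{m-j}
\le e^{-\beta(m-N+h)}(1+Ct)(1-c\nu+C\eta\nu).
\]
Since $t=\nu(\ln p)/p$, this proves~\eqref{claim} if $\eta$ is small and $p_0$
is large.

Taking $m=N$ gives $\Lambda(\gl)-\Lambda_N(\gl)\ge\eta p^2/(N\gl)$. Since
$q\gl-\gl=\gl/(p-1)$, (F6) gives $\psi(q\gl)^{1/q}\le\psi(q\gl)\le C\psi(\gl)$.
Now~\eqref{tilt} yields $a_N(p)\ge cp^2/\gl^2$.
\end{proof}

For $p\ge N$ we compare the tails directly.

\begin{lemma}\label{L:far}
If $N$ is large and $N\le p\le N\ln N$, then $a_N(p)\ge cL(p)^2$.
\end{lemma}

\begin{proof}
Let $K\ge1$ be a large constant, and let
$h:=\min(\lceil Kp/\ln N\rceil,\lfloor N/2\rfloor)$. For large $N$ we have
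$\nu:=h(\ln N)/N\ge K$. Use the cut with $r:=N-h$, and put
$t:=(\ln r)/r\ge(\ln N)/N$. For $m\le r$, (F2), convexity and (F6) give
\[
\ln\E e^{tZ_m}\le\Lambda(tm)\le\frac mr\Lambda(\ln r)\le\frac{Cm}{\ln N}.
\]
Since $r\ge N/2$, the set $T$ is a path. The probability that its sizes form a
given $j$-element subset of $\{r+1,\dots,N\}$ is at most $(2/r)^{j-1}$, and $A$
is at most the sum of these sizes. Hence
\[
\E e^{tA}\le r\prod_{m=r+1}^N\Bigl(1+\frac{2e^{tm}}r\Bigr)
=r\prod_{j=1}^h(1+2e^{tj})\le N3^he^{th(h+1)/2}.
\]
By~\eqref{dec}, $\E e^{tZ_N}\le\exp(\frac12th^2+Ch)$, with $C$ independent of
$K$. Since $hN-\frac14h^2=hr+\frac34h^2$, Markov's inequality gives
\[
P(Z_N\ge hN-\tfrac14h^2)\le\exp\{-h(\ln N+\tfrac14\nu-C)\}.
\]
On the other hand, (F4) gives $P(Y\ge h)\ge\exp\{-h(\ln N+\ln\nu+C)\}$. Fix $K$
so large that the second probability is at least twice the first. Then in every
coupling
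\[
P(NY-Z_N\ge\tfrac14h^2)\ge\tfrac12P(Y\ge h)\ge e^{-Ch\ln N}.
\]
Since $h\asymp p/\ln N\asymp L(p)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $N=n+1$ be large. For $p\le p_0$ we have $L(p)^2\le Cp\ln N$, and for
$p\ge N^{1/3}$ we have $p\ln N\le CL(p)^2$. So
Lemmas~\ref{L:left}--\ref{L:far} give $a_N(p)\ge cw_N(p)$ for all
$p\le N\ln N$. For larger $p$ we have $a_N(p)\ge a_N(N\ln N)\ge cN^2$. Since
$|Z_N|\le N^2$, we also have $a_N(p)\ge N\|Y\|_p-N^2$, and the two bounds
together give $a_N(p)\ge cNL(p)$.

Thus $a_N(p)\ge cnB_n(p)$ for all $p\ge1$. As $nB_n(p)\ge L(p)\ln n$, the
theorem follows from~\eqref{norm} for large $n$. For each of the finitely many
remaining $n$, use
$d_p(Y_n,Y)\ge\max\{d_1(Y_n,Y),\ \|Y\|_p-\|Y_n\|_\infty\}$, together with
$d_1(Y_n,Y)>0$ and~\eqref{mom}.
\end{proof}

We can now read off the best constants for the rates $n^{-1/2}$ and
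$(\ln n)/n$.

\begin{corollary}
For $p\ge1$,
\[
\sup_{n\ge2}\sqrt n\,d_p(Y_n,Y)\asymp L(p)^{3/2},\qquad
\sup_{n\ge2}\frac n{\ln n}\,d_p(Y_n,Y)\asymp\frac{p^2}{\ln^3(p+2)}.
\]
\end{corollary}

\begin{proof}
For the lower bounds take $n=\lceil L(p)\rceil+1$ in~\eqref{main}. For the
upper bounds use $B_n(p)\le L(p)$ when $n\le L(p)$, and the other term in the
definition of $B_n(p)$ when $n>L(p)$.
\end{proof}

\section{The Kolmogorov--Smirnov distance}\label{S:KS}

Combining Theorem~\ref{T:upper} for $p=1$ with Lemma~\ref{L:decay} gives local
information.

\begin{theorem}\label{T:KS}
For $n\ge2$ we have $\dks(Y_n,Y)\asymp(\ln n)/n$. Moreover, with $N=n+1$,
\[
\Bigl|N\,P(X_n=j)-f\Bigl(\frac{j-\mu_n}N\Bigr)\Bigr|\le C\eps_N,\qquad j\in\mathbb Z.
\]
\end{theorem}

\begin{proof}
Fix $0<t\le\pi$, and let $e_m:=|\psi_m(imt)-\psi(imt)|$. By
Lemma~\ref{L:decay} and Cauchy's estimates, there is $c_4>0$ such that
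\[
|\psi_m(imt)|\le Ce^{-2c_4mt},\qquad|\psi(is)|+|\psi'(is)|\le Ce^{-2c_4|s|}.
\]
(The first bound is trivial for $m<160$.) With~\eqref{step}, the second bound
gives $|\tilde\psi_m(imt)-\psi(imt)|\le Cte^{-2c_4mt}$. So by~\eqref{diff},
\[
e_m\le Cte^{-2c_4mt}+\frac Cm\sum_{j<m}e_j\,e^{-2c_4(m-j)t},\qquad m\ge2.
\]
Let $e^*:=\max_{m\le N}e_me^{c_4mt}$. Then $e_me^{c_4mt}\le Ct+Ce^*/(mt)$,
which is at most $Ct+\frac12e^*$ when $mt$ exceeds a suitable constant. For the
other $m$ we use $e_m\le ta_m(1)\le Ct\ln N$. Hence $e^*\le Ct\ln N$, and so
\[
|\psi_N(is)-\psi(is)|\le C\eps_N|s|e^{-c_4|s|},\qquad|s|\le\pi N.
\]
The local estimate follows by Fourier inversion, over $[-\pi N,\pi N]$ for
$Z_N/N$ and over $\mathbb R$ for $Y$. Esseen's smoothing inequality gives
$\dks(Z_N/N,Y)\le C\eps_N$. Since $xf(x)$ is bounded, $\dks(nY/N,Y)=O(1/n)$,
and the upper bound for $\dks(Y_n,Y)$ follows.

By~\eqref{main}, both $d_1(Y_n,Y)$ and $d_2(Y_n,Y)$ have order $\eps_N$. The
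Paley--Zygmund inequality shows that $|Q_{Y_n}(u)-Q_Y(u)|\ge c\eps_N$ on a set
of $u$ of measure at least $c$. This set meets a fixed compact subinterval of
$(0,1)$. Since $f$ is bounded below on compact sets, it follows that
$\dks(Y_n,Y)\ge c\eps_N$.
\end{proof}

\section{Approximating the quantiles of $Y$}\label{S:quant}

Our last result is a pointwise form of~\eqref{main}. For $\ell\ge1$ put
\[
D_n(\ell):=\sup\bigl\{|Q_{Y_n}(u)-Q_Y(u)|:e^{-\ell}\le u\le1-e^{-\ell}\bigr\}.
\]

\begin{theorem}\label{T:quant}
For all $n\ge2$ and $\ell\ge1$ we have $D_n(\ell)\le CB_n(\ell)$. There is a
constant $\ell_0$ such that also $D_n(\ell)\ge cB_n(\ell)$ for all $n\ge2$ and
$\ell\ge\ell_0$.
\end{theorem}

\begin{proof}
Fix $u\in[e^{-\ell},1-e^{-\ell}]$. Let $x:=Q_Y(u)$, let $N=n+1$, and let $F$ be
the distribution function of $Y$. By Markov's inequality with exponent $\ell$,
both $|x|$ and $|Q_{Y_n}(u)|$ are at most $CL(\ell)$. So for the upper bound it
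suffices to prove the estimate $Cw_N(\ell)/N$.

Let $\tilde Y:=(Z_N+U)/N$, with $U$ uniform and independent of $Z_N$, and let
$G$ be its distribution function. Then
$|Q_{\tilde Y}(u)-Q_{Y_n}(u)|\le CL(\ell)/N$, so we may work with $\tilde Y$.
By Theorem~\ref{T:KS} and (F3), $|G'-f|\le C\eps_N$ almost everywhere. Put
\[
\rho:=\min\bigl\{1,\ \min_{|y-x|\le1}f(y)\bigr\}.
\]
If $x\ge0$, then $x\ln(x+2)\le C\ell$ by (F4). If $x<0$, then
$e^{|x|/\kappa}\le C\ell$ by (F5). In both cases, (F3), (F4) and
Lemma~\ref{L:f} give $\rho\ge e^{-C\ell}$.

Apply Theorem~\ref{T:upper} and Markov's inequality, with $p$ a large constant
multiple of $\ell$. We obtain $\delta=Cw_N(\ell)/N\ge\eps_N$ such that
$|Q_{\tilde Y}-Q_Y|<\delta$ outside a set of measure less than $\rho^2$. Since
$F(x+\rho)-F(x)\ge\rho^2$, there is $x'\in[x,x+\rho]$ with
$G(x'+\delta)\ge F(x')\ge u$. Thus $Q_{\tilde Y}(u)\le x+\rho+\delta$. This is
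at most $x+C\delta$ if $\delta\ge c_5\rho$, where $c_5$ is a small constant.

Suppose instead that $\delta<c_5\rho$. The function
$y\mapsto G(y+\delta)-F(y)$ is nonnegative at $x'$, and its Lipschitz constant
is at most $C_2\delta$ for an absolute constant $C_2$. Hence
$G(x+\delta)\ge u-C_2\rho\delta$. If $c_5$ is small, then $G'\ge\rho/2$ on
$[x-1,x+1]$ and $(1+2C_2)\delta\le1$. Therefore $G(x+(1+2C_2)\delta)\ge u$, and
again $Q_{\tilde Y}(u)\le x+C\delta$. The bound $Q_{\tilde Y}(u)\ge x-C\delta$
follows in the same way from a point $x'\in[x-\rho,x]$ with
$G(x'-\delta)<F(x')$.

For the lower bound, let $p:=\ell/\ell_0\ge1$. By~\eqref{main} and the
Cauchy--Schwarz inequality,
\[
cB_n(p)\le d_p(Y_n,Y)\le D_n(\ell)+(2e^{-\ell})^{1/(2p)}d_{2p}(Y_n,Y)
\le D_n(\ell)+Ce^{-\ell_0/2}B_n(p).
\]
If $\ell_0$ is large, this gives
$D_n(\ell)\ge cB_n(p)\ge c\,\ell_0^{-2}B_n(\ell)$.
\end{proof}

\begin{problem}
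Our results give orders of magnitude only, and Theorem~\ref{T:quant} treats the
two tails together. What is the leading constant in~\eqref{main} when $p$ grows
with $n$? What is the order of $Q_{Y_n}(u)-Q_Y(u)$ in each tail separately?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BF} P. Bindjeme and J. A. Fill. Exact $L^2$-distance from the limit
for QuickSort key comparisons (extended abstract). \emph{AofA'12, DMTCS Proc.}
AQ (2012), 339--348.

\bibitem{BFR} B. Bollob\'as, J. A. Fill and O. Riordan. A local limit theorem
for Quicksort key comparisons via multi-round smoothing. arXiv:1701.04365
(2017).

\bibitem{FH1} J. A. Fill and W.-C. Hung. On the tails of the limiting QuickSort
density. \emph{Electron. Commun. Probab.} \textbf{24} (2019);
arXiv:1808.00643.

\bibitem{FH2} J. A. Fill and W.-C. Hung. QuickSort: improved right-tail
asymptotics for the limiting distribution, and large deviations.
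\emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1903.07775.

\bibitem{FJs} J. A. Fill and S. Janson. Smoothness and decay properties of the
limiting Quicksort density function. In \emph{Mathematics and Computer Science
(Versailles, 2000)}, Birkh\"auser, Basel, 2000, 53--64.

\bibitem{FJa} J. A. Fill and S. Janson. Approximating the limiting Quicksort
distribution. \emph{Random Structures Algorithms} \textbf{19} (2001), 376--406.

\bibitem{FJ} J. A. Fill and S. Janson. Quicksort asymptotics.
\emph{J. Algorithms} \textbf{44} (2002), 4--28; arXiv:math/0105248.

\bibitem{J} S. Janson. On the tails of the limiting Quicksort distribution.
\emph{Electron. Commun. Probab.} \textbf{20} (2015), no.~81.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of
partial sums of independent RV's, and the sample DF. I.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{32} (1975), 111--131.

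\bibitem{NR} R. Neininger and L. R\"uschendorf. Rates of convergence for
Quicksort. \emph{J. Algorithms} \textbf{44} (2002), 52--62.

\bibitem{Reg} M. R\'egnier. A limiting distribution for quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{23} (1989), 335--343.

\bibitem{Ros} U. R\"osler. A limit theorem for ``Quicksort''.
\emph{RAIRO Inform. Th\'eor. Appl.} \textbf{25} (1991), 85--100.
\end{thebibliography}

\end{document}
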